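\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{esint}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}[section]

\def\bR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stokes system]{A short proof of gradient estimates for Stokes systems in domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Dong showed that the velocity gradient and the pressure of a stationary Stokes flow with zero boundary values are continuous up to a $C^{1,\rm{Dini}}$ boundary when the coefficients and data have Dini mean oscillation.
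We give a short proof which rests on $L^2$ theory alone and has no Campanato iteration.
Their Schauder and weak type-$(1,1)$ estimates follow from the same local bound.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Let $\Omega\subset \bR^d$, $d\ge 2$, be a bounded domain.
This paper concerns the Dirichlet problem
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
\cL u+\nabla p=D_\alpha f_\alpha &\quad \text{in }\, \Omega,\\
\dv u=g-(g)_\Omega &\quad \text{in }\, \Omega,\\
u=0 &\quad \text{on }\, \partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\cL u=D_\alpha(A^{\alpha\beta}D_\beta u)$, repeated indices are summed, and $(g)_\Omega$ is the mean of $g$.
The $d\times d$ matrices $A^{\alpha\beta}(x)$ are measurable, and for some $\lambda\in(0,1]$ they satisfy
$$
|A^{\alpha\beta}(x)|\le \lambda^{-1},\quad A^{\alpha\beta}(x)\xi_\beta\cdot\xi_\alpha\ge \lambda\sum_{\alpha=1}^d|\xi_\alpha|^2\quad\text{for all }\, \xi_1,\ldots,\xi_d\in\bR^d.
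$$

Schauder theory for such systems was developed by Giaquinta-Modica \cite{GM}.
For elliptic equations, Dong-Kim \cite{DK} answered a question of Li \cite{Li} by proving interior $C^1$ regularity when the $L^1$-mean oscillation of the coefficients satisfies the Dini condition, and Dong-Escauriaza-Kim \cite{DEK} reached the boundary.
Choi-Dong treated the Stokes system, first in balls and half balls \cite{CD1} and then in $C^{1,\rm{Dini}}$ domains \cite{CD2}, where they obtained
\begin{equation}\label{goal}
(u,p)\in C^1(\overline\Omega)^d\times C(\overline\Omega).
\end{equation}
See \cite{CDX} for piecewise regular coefficients and \cite{DKw} for the nonstationary system.

The proof of \eqref{goal} in \cite{CD2} is a Campanato iteration for $L^{1/2}$-mean oscillations, and it relies on weak type-$(1,1)$ estimates from \cite{CD1}.
Flattening the boundary creates terms involving $Du$ and $p$ that need not have Dini mean oscillation.
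For this reason a separate iteration is run at every boundary point, in coordinates adapted to that point, and is then matched with the interior one.

Our purpose is to prove \eqref{goal} without these steps.
The argument has two ingredients.
First, we write the system as a single relation for $U=(Du,p)$ with one coefficient matrix $M$, in which the divergence is also allowed to have variable coefficients.
The terms created by flattening then become entries of $M$, and $M$ has Dini mean oscillation.
Second, we estimate the derivatives in $(x,r)$ of a mollification $U_r(x)$, instead of a mean oscillation of $U$.
Each such derivative is the integral of $U$ against a smooth function of mean zero.
The constant coefficient adjoint problem with this function as datum has a solution bounded \emph{pointwise} by $C(r+|y-x|)^{-d-1}$.
Hence the error made by freezing $M$ is measured in $L^1$, which is the norm that the hypothesis controls.
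One integration in $r$ finishes the estimate, at interior and boundary points alike.

Several devices used here are known.
Proving Schauder estimates by differentiating a mollification in both $x$ and $r$ is the method of Trudinger \cite{T}.
Freezing the coefficients at their averages, and obtaining decay away from a mean zero source by duality, are taken from \cite{DK, CD1}, where the decay serves to prove the weak type estimates.
Another duality approach to Schauder estimates is given in \cite{SSWW}.
What we add is the observation that, once the source is smooth, the decay estimate can replace both the weak type estimate and the iteration, and that it survives flattening in the formulation above.

We state the results below and prove them in Section \ref{Sec2}.
The Appendix contains the classical difference quotient argument for smooth coefficients.

We write $x=(x_1,x')$, $\bR^d_+=\{x_1>0\}$, and $\Omega_r(x)=\Omega\cap B_r(x)$.
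The set $B_r^+(x)=B_r(x)\cap\bR^d_+$ is always understood to have its center in $\overline{\bR^d_+}$.
It is convex, it fills at least half of $B_r(x)$, and it may be the whole ball.
The functions in $L^q(E)$ with mean zero form the space $\tilde L^q(E)$, and we set
$$
(h)_E=\fint_E h\,dx,\quad \mo(h,E)=\fint_E|h-(h)_E|\,dx.
$$
By a \emph{Dini function} we mean a measurable $\omega:(0,1]\to[0,\infty)$ with $\int_0^1\omega(t)t^{-1}\,dt<\infty$.
The doubling property which \cite{CD2} also asks of $\omega$ will not be needed.

\begin{definition}\label{D1}
A function $h\in L^1(\Omega)$ has \emph{Dini mean oscillation} if
$\omega_h(r):=\sup_{x\in\overline\Omega}\mo(h,\Omega_r(x))$ is a Dini function.
\end{definition}

\begin{definition}\label{D2}
The boundary of $\Omega$ is $C^{1,\rm{Dini}}$ if there are $R_0\in(0,1]$ and a Dini function $\varrho_0$ with the following property.
Every point of $\partial\Omega$ is the origin of a Cartesian coordinate system in which
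$$
\Omega_{R_0}(0)=\{x\in B_{R_0}(0):x_1>\chi(x')\},
$$
where $\chi\in C^1(\bR^{d-1})$, $\chi(0)=0$, $\nabla\chi(0)=0$, and $\nabla\chi$ oscillates by at most $\varrho_0(r)$ on each ball of radius $r<R_0$.
\end{definition}

The main theorem of \cite{CD2} is the following.

\begin{theorem}\label{M1}
Suppose that the bounded domain $\Omega$ has $C^{1,\rm{Dini}}$ boundary, $f_\alpha\in L^2(\Omega)^d$, and $g\in L^2(\Omega)$.
Let $(u,p)\in W^{1,2}_0(\Omega)^d\times\tilde L^2(\Omega)$ solve \eqref{stokes} weakly.
\begin{enumerate}[$(a)$]
\item
If $A^{\alpha\beta}$, $f_\alpha$, and $g$ have Dini mean oscillation, then \eqref{goal} holds.
\item
If, for some $\gamma_0\in(0,1)$ and $N>0$, we have $\varrho_0(r)=Nr^{\gamma_0}$ and the functions $A^{\alpha\beta}$, $f_\alpha$, and $g$ are uniformly $\gamma_0$-H\"older continuous in $\Omega$, then
$(u,p)\in C^{1,\gamma_0}(\overline\Omega)^d\times C^{\gamma_0}(\overline\Omega)$.
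\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
Apart from basic facts about Sobolev spaces, the proof of Theorem \ref{M1} quotes one result, Bogovski\u{\i}'s theorem \cite[Lemma III.3.1 and Theorem III.3.1]{G}:
if $E$ is a bounded Lipschitz domain and $p\in\tilde L^2(E)$, then there is $w\in W^{1,2}_0(E)^d$ with
\begin{equation}\label{bog}
\dv w=p,\quad \|Dw\|_{L^2(E)}\le K_E\|p\|_{L^2(E)}.
\end{equation}
For convex $E$, the constant is bounded in terms of $d$ and the ratio of the diameter to the inradius.
Thus one constant $K=K(d)\ge1$ serves all the sets $B_r^+(x)$.
\end{remark}

For completeness we also recover the second theorem of \cite{CD2}.
Its deduction from our local estimate follows \cite{DEK, CD2}, and we claim no novelty for that step.

\begin{theorem}\label{M2}
Suppose that the bounded domain $\Omega$ has $C^{1,\rm{Dini}}$ boundary, that $A^{\alpha\beta}$ have Dini mean oscillation, and that
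\begin{equation}\label{log}
\varrho_0(r)+\omega_{A^{\alpha\beta}}(r)\le C_0(\ln r)^{-2}\quad\text{for }\, 0<r<1/2.
\end{equation}
Let $1<q<\infty$, $f_\alpha\in L^q(\Omega)^d$, and $g\in L^q(\Omega)$.
Then a weak solution $(u,p)\in W^{1,q}_0(\Omega)^d\times\tilde L^q(\Omega)$ of \eqref{stokes} satisfies
$$
\big|\{x\in\Omega:|Du(x)|+|p(x)|>t\}\big|\le\frac Ct\int_\Omega(|f_\alpha|+|g|)\,dx\quad\text{for all }\, t>0,
$$
with $C=C(d,\lambda,\Omega,R_0,\varrho_0,\omega_{A^{\alpha\beta}},C_0)$.
\end{theorem}

\section{Proof of main Theorems}\label{Sec2}

\begin{notation}
The relation $X\lesssim Y$ means $X\le CY$ with $C=C(d,\lambda)$; subscripts list any further dependence.
We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2$ on the set under discussion, and $\xi:\xi'$ and $|\xi|$ for the Euclidean product and norm of matrices.
\end{notation}

\subsection{Proof of Theorem \ref{M1}}

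Let $Du$, $f$, and $A\xi$ be the matrices whose $\alpha$-th columns are $D_\alpha u$, $f_\alpha$, and $A^{\alpha\beta}\xi_\beta$.
Put $\mu=\lambda/(4d^2)$.
We call a linear map $M$ of $\bR^{d\times d}\times\bR$ \emph{admissible} if it has the form
\begin{equation}\label{adm}
M(\xi,s)=(A\xi+sQ,\;Q:\xi),
\end{equation}
where $A$ is a linear map of $\bR^{d\times d}$, $Q\in\bR^{d\times d}$, and
$$
|A\xi|\le\mu^{-1}|\xi|,\quad A\xi:\xi\ge\mu|\xi|^2,\quad |Q-I|\le 1/(2K).
$$
The admissible maps form a compact convex set, which is preserved by transposition.
Throughout, $M$ is a measurable function with admissible values.

For a bounded open set $E$, consider the closed subspace
$$
\cH(E)=\big\{(D\varphi,\psi):\varphi\in W^{1,2}_0(E)^d,\ \psi\in\tilde L^2(E)\big\}
$$
of $L^2(E;\bR^{d\times d}\times\bR)$.
With $U=(Du,p)$, $F=(f,g)$, and $Q=I$, the weak form of \eqref{stokes} says exactly that $U\in\cH(\Omega)$ and $MU-F\perp\cH(\Omega)$.
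Accordingly, we say that \emph{$U$ solves $(M,F)$ in $E=B_r^+(x)$} if $U=(Du,p)$, where $p\in L^2(E)$, $u\in W^{1,2}(E)^d$ vanishes on $B_r(x)\cap\partial\bR^d_+$, and
$$
MU-F\perp\cH(E).
$$
This property passes to $B_s^+(y)$ when $B_s(y)\subset B_r(x)$.
It is unaffected by adding a constant to $F$, since the elements of $\cH(E)$ have mean zero.

The first two lemmas are the standard $L^2$ theory; compare \cite{B, GM}.

\begin{lemma}\label{L1}
Let $E=B_r^+(x)$. Then
\begin{equation}\label{infsup}
\|U\|\lesssim\sup\big\{\langle MU,\Phi\rangle:\Phi\in\cH(E),\ \|\Phi\|\le1\big\}\quad\text{for }\, U\in\cH(E).
\end{equation}
For every $F\in L^2(E)$ there is a unique $T_MF\in\cH(E)$ with $MT_MF-F\perp\cH(E)$.
Moreover, $\|T_MF\|\lesssim\|F\|$ and $T_M^*=T_{M^\top}$.
The same holds for $E=\Omega$ and $Q=I$, with constants depending also on $\Omega$.
\end{lemma}

\begin{proof}
Given $U=(Du,p)\in\cH(E)$, take $w$ from \eqref{bog} and let $\Phi=(Du+tDw,-p)$.
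The two terms containing $p\,Q:Du$ cancel, so for $t=\mu^3/(2K^2)$ we get
$$
\langle MU,\Phi\rangle\ge\mu\|Du\|^2-tK\mu^{-1}\|Du\|\|p\|+\frac t2\|p\|^2\ge\frac\mu2\|Du\|^2+\frac t4\|p\|^2.
$$
As $\|\Phi\|\lesssim\|U\|$, this gives \eqref{infsup}.
Let $P$ be the orthogonal projection onto $\cH(E)$.
By \eqref{infsup}, the operator $PM$ on $\cH(E)$ and its adjoint $PM^\top$ are bounded below.
Hence both are invertible, and $T_M=(PM)^{-1}P$ has the stated properties.
For $E=\Omega$, replace $K$ by $K_\Omega$.
\end{proof}

\begin{lemma}\label{L2}
Let $U$ solve $(M,F)$ in $B_{2\rho}^+(x)$, where $M$ and $F$ are smooth on the closure of this set.
Then $U$ is smooth on $\overline{B_\rho^+(x)}$.
If $M$ is constant, then
$$
\sup_{B_\rho^+(x)}\big(|U|+\rho|DU|\big)\lesssim\rho^{-d/2}\|U\|_{L^2(B_{2\rho}^+(x))}+\sum_{k=0}^{d+1}\rho^k\sup_{B_{2\rho}^+(x)}|D^kF|.
$$
\end{lemma}

Lemma \ref{L2} is proved in the Appendix.
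Now fix $\phi\in C_0^\infty(B_1^+(0))$ with $\phi\ge0$ and $\int\phi=1$, and define the one-sided mollification
$$
h_r(x)=\int h(x+rw)\phi(w)\,dw.
$$
It involves only the values of $h$ in $B_r^+(x)$.
The next lemma is the main point of the paper: near $x$, the datum enters only through a weighted $L^1$ norm.

\begin{lemma}\label{L3}
Let $M$ be constant, and let $U$ solve $(M,G)$ in $E=B_R^+(x)$, where $G\in L^2(E)$.
Then for $0<r\le R/4$,
$$
|\nabla_{x,r}U_r(x)|\lesssim\frac{\|U\|_{L^2(E)}+\|G\|_{L^2(E)}}{R^{d/2+1}}+\int_{B_{R/2}^+(x)}\frac{|G(y)|}{(r+|y-x|)^{d+1}}\,dy.
$$
\end{lemma}

\begin{proof}
Each component of $\nabla_{x,r}U_r(x)$ equals $\langle U,a\rangle$ with $a(y)=r^{-d-1}\zeta((y-x)/r)\,e$, where $e$ is a unit vector and $\zeta(w)$ is either $-D_i\phi(w)$ or $-\dv(w\phi(w))$.
Thus $a$ is supported in $B_r^+(x)$, $\int a=0$, and $|D^ka|\lesssim_k r^{-d-1-k}$.
If $2r\le\rho\le R$ and $H$ solves $(M,0)$ in $B_\rho^+(x)$, then Lemma \ref{L2} gives
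\begin{equation}\label{hom}
|\langle H,a\rangle|=|\langle H-H(x),a\rangle|\lesssim\sup_{B_r^+(x)}|DH|\lesssim\rho^{-d/2-1}\|H\|_{L^2(B_\rho^+(x))}.
\end{equation}

Let $V=T_{M^\top}a\in\cH(E)$, so that $\|V\|\lesssim\|a\|\lesssim r^{-d/2-1}$.
If $\Psi\in L^2(E)$ vanishes in $B_\rho^+(x)$, then \eqref{hom} applies to $H=T_M\Psi$, and
$|\langle\Psi,V\rangle|=|\langle T_M\Psi,a\rangle|\lesssim\rho^{-d/2-1}\|\Psi\|$.
Therefore
\begin{equation}\label{tail}
\|V\|_{L^2(E\setminus B_\rho(x))}\lesssim\rho^{-d/2-1}\quad\text{for }\, 2r\le\rho\le R.
\end{equation}
It follows that
\begin{equation}\label{point}
|V(y)|\lesssim(r+|y-x|)^{-d-1}\quad\text{for }\, y\in B_{R/2}^+(x).
\end{equation}
Indeed, if $s=|y-x|<4r$, we apply Lemma \ref{L2} to $V$ in $B_{2r}^+(y)$.
If $s\ge4r$, we apply it in $B_{s/2}^+(y)$, where $a=0$, and use \eqref{tail} with $\rho=s/2$.

Finally, $H=U-T_MG$ solves $(M,0)$ in $E$, and
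$$
\langle U,a\rangle=\langle H,a\rangle+\langle G,V\rangle.
$$
We bound the first term by \eqref{hom} with $\rho=R$.
For the second, we use \eqref{point} in $B_{R/2}^+(x)$ and \eqref{tail} in the rest of $E$.
\end{proof}

To pass to variable coefficients, we record two elementary facts about averages.
First,
\begin{equation}\label{sub}
\mo(h,E)\le2\frac{|E'|}{|E|}\mo(h,E')\quad\text{if }\, E\subset E'.
\end{equation}
Second, with $E_t=B_t^+(x)$,
\begin{equation}\label{chain}
\fint_{E_s}|h-(h)_{E_r}|\,dy\lesssim\int_r^{2s}\mo(h,E_t)\,\frac{dt}t\quad\text{for }\, 0<r\le s.
\end{equation}
To see this, compare the averages of $h$ at the successive radii $s_j=2^{-j}s\ge r$ and then at $r$.
This bounds the left-hand side by $C\sum_j\mo(h,E_{s_j})$, and \eqref{sub} gives $\mo(h,E_{s_j})\lesssim\mo(h,E_t)$ for $s_j\le t\le2s_j$.

For a Dini function $\omega$, we set
\begin{equation}\label{sigma}
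\sigma(\ell)=\int_0^1\min\{\ell,t\}\frac{\omega(t)}{t^2}\,dt.
\end{equation}
This function is nondecreasing and satisfies $\sigma(2\ell)\le2\sigma(\ell)$.
By dominated convergence, $\sigma(\ell)\to0$ as $\ell\to0$.

\begin{lemma}\label{L4}
Let $\omega$ be a Dini function, $0<R\le1$, and $L\ge0$.
Suppose that $U$ solves $(M,F)$ in $B_{5R}^+(z)$, that $|F|\le L$, and that
\begin{equation}\label{hyp}
\mo(M,B_t^+(x))\le\omega(t),\quad\mo(F,B_t^+(x))\le L\omega(t)
\end{equation}
whenever $t\le R$ and $B_t(x)\subset B_{5R}(z)$.
Put $\cN=R^{-d/2}\|U\|_{L^2(B_{5R}^+(z))}+L$.
Then, after modifying $U$ on a null set, we have for $x,y\in B_R^+(z)$ that
\begin{equation}\label{est}
|U(x)|\lesssim_\omega\cN,\quad|U(x)-U(y)|\lesssim_\omega\cN\Big(\frac{|x-y|}R+\sigma(|x-y|)\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.}
Assume that $U$ is bounded and continuous in $B_{3R}^+(z)$.
This step takes place entirely in that set.
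Let $B_\rho(x)\subset B_{3R}(z)$ and $0<4r\le\rho\le R$, and let $\overline M$ and $\overline F$ be the averages over $B_r^+(x)$.
Then $\overline M$ is admissible, and $U$ solves $(\overline M,G)$ in $B_\rho^+(x)$ with
$$
G=F-\overline F-(M-\overline M)U.
$$
Write $m=L+\sup_{B_\rho^+(x)}|U|$.
Summing over the radii $s=\rho/2,\rho/4,\ldots$ with $s\ge r$ and using \eqref{chain}, we obtain
$$
\begin{aligned}
\int_{B_{\rho/2}^+(x)}\frac{|G(y)|\,dy}{(r+|y-x|)^{d+1}}&\lesssim\sum_s\frac1s\fint_{B_s^+(x)}|G|\,dy\\
&\lesssim m\sum_s\frac1s\int_r^{2s}\frac{\omega(t)}t\,dt\lesssim m\int_r^\rho\frac{\omega(t)}{t^2}\,dt.
\end{aligned}
$$
Since $|G|\lesssim L+|U|$, Lemma \ref{L3} yields
\begin{equation}\label{key}
|\nabla_{x,r}U_r(x)|\lesssim\frac{\rho^{-d/2}\|U\|+L}\rho+m\int_r^\rho\frac{\omega(t)}{t^2}\,dt.
\end{equation}
We integrate over $0<r<\rho/4$.
As $U_r(x)\to U(x)$ when $r\to0$ and $|U_{\rho/4}(x)|\lesssim\rho^{-d/2}\|U\|$, we get
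\begin{equation}\label{sup}
|U(x)|\lesssim\rho^{-d/2}\|U\|+L+m\int_0^\rho\frac{\omega(t)}t\,dt.
\end{equation}
Let $\delta(x)=3R-|x-z|$ and $S=\sup_{B_{3R}^+(z)}\delta^{d/2}(|U|+L)<\infty$.
Take $\rho=\theta\delta(x)$ with $0<\theta\le1/3$.
Then $\delta\ge\delta(x)/2$ in $B_\rho^+(x)$, and so \eqref{sup} implies
$$
S\lesssim\theta^{-d/2}\|U\|+R^{d/2}L+S\int_0^{3\theta}\frac{\omega(t)}t\,dt.
$$
For small $\theta=\theta(d,\lambda,\omega)$ the last term is absorbed.
Hence $|U|\lesssim_\omega\cN$ in $B_{2R}^+(z)$.

Now \eqref{key} with $\rho=R$ gives
$$
|\nabla_{x,r}U_r(x)|\lesssim_\omega\cN\bigg(\frac1R+\int_r^1\frac{\omega(t)}{t^2}\,dt\bigg)\quad\text{for }\, x\in B_R^+(z),\ 0<r\le R/4.
$$
Given $x,y\in B_R^+(z)$, let $\ell=|x-y|/8$, and integrate this bound along the three segments joining $(x,0)$, $(x,\ell)$, $(y,\ell)$, and $(y,0)$.
Since
$$
\ell\int_\ell^1\frac{\omega(t)}{t^2}\,dt\le\int_0^\ell\int_r^1\frac{\omega(t)}{t^2}\,dt\,dr=\sigma(\ell),
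$$
we arrive at \eqref{est}.

\emph{Step 2.}
In the general case, let $E=B_{4R}^+(z)$ and $0<\varepsilon<R$.
The mollifications $M_\varepsilon$ and $F_\varepsilon$ are smooth on $\overline E$, the values of $M_\varepsilon$ are admissible, and $|F_\varepsilon|\le L$.
For $w\in B_1^+(0)$, the translate $B_t^+(x)+\varepsilon w$ lies in $B_t^+(x+\varepsilon w)$ and fills at least half of it.
Thus, by \eqref{sub}, $M_\varepsilon$ and $F_\varepsilon$ satisfy \eqref{hyp} for $B_t(x)\subset B_{4R}(z)$, with $4\omega$ in place of $\omega$.
The function
$$
U^\varepsilon=U+T_{M_\varepsilon}\big(F_\varepsilon-F+(M-M_\varepsilon)U\big)
$$
solves $(M_\varepsilon,F_\varepsilon)$ in $E$.
By Lemma \ref{L2} it is smooth on $\overline{B_{3R}^+(z)}$, so Step 1 applies to it.
Because $M_\varepsilon\to M$ and $F_\varepsilon\to F$ boundedly and almost everywhere, Lemma \ref{L1} shows that $U^\varepsilon\to U$ in $L^2(E)$.
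Hence \eqref{est} passes to the limit.
\end{proof}

It remains to change variables.

\begin{proof}[Proof of Theorem \ref{M1} $(a)$]
Let $U=(Du,p)$ and $F=(f,g)$.
As $\Omega$ is Lipschitz, $|\Omega_t(x)|$ is comparable to $t^d$ for $x\in\overline\Omega$ and $t\le1$.
Hence \eqref{chain} also holds for $E_t=\Omega_t(x)$, with a constant depending on $\Omega$.
Taking $s=1/2$ and letting $r\to0$ at Lebesgue points, we see that $F$ is bounded.

Choose $R_1\in(0,R_0/8)$ with $\varrho_0(4R_1)\le1/(2K)$, and let $x_0\in\Omega$.
If $\operatorname{dist}(x_0,\partial\Omega)\ge R_1$, let $\Gamma$ be the translation taking $z=R_1e_1$ to $x_0$.
Otherwise, use the coordinates of Definition \ref{D2} at a boundary point nearest to $x_0$, rotating the components of $u$ as well so that \eqref{stokes} keeps its form, and set
$$
\Gamma(y)=(y_1+\chi(y'),y'),\quad z=\Gamma^{-1}(x_0).
$$
Here $|z|<2R_1$, and $|\nabla\chi(y')|\le1/(2K)$ for $|y'|<4R_1$.
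In both cases $\Gamma$ preserves measure.
On $B_{R_1}(z)$ it changes distances by a factor of at most $2$, and $J=(D\Gamma)^{-1}$ satisfies $|J-I|\le1/(2K)$.
Moreover, if $B_t(y)\subset B_{R_1}(z)$ and $y_1\ge0$, then $J$ oscillates by at most $\varrho_0(t)$ on $B_t(y)$, and
\begin{equation}\label{incl}
\Omega_{t/2}(\Gamma(y))\subset\Gamma(B_t^+(y))\subset\Omega_{2t}(\Gamma(y)).
\end{equation}

Let $\hat U=(D(u\circ\Gamma),p\circ\Gamma)$.
We have $(Du)\circ\Gamma=D(u\circ\Gamma)J$, and likewise for test functions.
Therefore $\hat U$ solves $(\hat M,\hat F)$ in $B_{R_1}^+(z)$, where $\hat M$ is the admissible map \eqref{adm} built from
$$
\hat A\xi=\big[(A\circ\Gamma)(\xi J)\big]J^\top,\quad\hat Q=J^\top,
$$
and $\hat F=\big((f\circ\Gamma)J^\top,g\circ\Gamma\big)$.
By \eqref{sub} and \eqref{incl}, $\mo(h\circ\Gamma,B_t^+(y))\lesssim\omega_h(2t)$.
Also, on any set,
$$
\mo(h_1h_2)\le2\|h_1\|_{L^\infty}\mo(h_2)+2\|h_2\|_{L^\infty}\mo(h_1).
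$$
Thus $\hat M$ and $\hat F$ satisfy the hypotheses of Lemma \ref{L4} with $L=1+2\|F\|_{L^\infty(\Omega)}$ and
\begin{equation}\label{omega}
\omega(t)=C(d,\lambda)\big(\varrho_0(t)+\omega_A(2t)+\omega_F(2t)\big)\quad\text{for }\, t\le R_1,
\end{equation}
where we put $\omega(t)=0$ for $t>R_1$.

For $0<R\le R_1$, we apply Lemma \ref{L4} with $R/10$ in place of $R$ and return to the variable $x$.
The factor $J$ does no harm, since its values at two points at distance $\ell$ differ by at most $2\int_{\ell/2}^\ell\varrho_0(t)t^{-1}\,dt\lesssim\sigma(\ell)$.
In view of \eqref{incl}, we obtain for $x,y\in\Omega_{R/20}(x_0)$ that
\begin{equation}\label{final}
\begin{aligned}
|U(x)|&\lesssim_\omega R^{-d/2}\|U\|_{L^2(\Omega_R(x_0))}+L,\\
|U(x)-U(y)|&\lesssim_\omega\big(R^{-d/2}\|U\|_{L^2(\Omega_R(x_0))}+L\big)\Big(\frac{|x-y|}R+\sigma(|x-y|)\Big).
\end{aligned}
\end{equation}
Take $R=R_1$.
As $x_0\in\Omega$ is arbitrary, $(Du,p)$ is bounded and uniformly continuous in $\Omega$.
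In particular, the extension of $u$ by zero is Lipschitz, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M1} $(b)$]
Here \eqref{omega} gives $\omega(t)\le Ct^{\gamma_0}$.
Since $0<\gamma_0<1$, we get $\sigma(\ell)\le C\ell^{\gamma_0}$ from \eqref{sigma}, and \eqref{final} with $R=R_1$ proves the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{M2}}

We use the Calder\'on-Zygmund theorem in the following form; see \cite[Lemma 4.1]{DEK}, applied to each component.
Let $\Omega$ be a bounded Lipschitz domain and $T$ a bounded operator on $L^2(\Omega)^k$.
Suppose that there are $c>1$ and $r_0,C>0$ such that
\begin{equation}\label{hor}
\int_{\Omega\setminus B_{cr}(x_0)}|Tb|\,dx\le C\|b\|_{L^1}
\end{equation}
whenever $x_0\in\Omega$, $r<r_0$, and $b\in\tilde L^2(\Omega)^k$ is supported in $\Omega_r(x_0)$.
Then $|\{|TF|>t\}|\le C't^{-1}\|F\|_{L^1}$ for $F\in L^2(\Omega)^k$ and $t>0$, where $C'$ depends only on $\Omega$, $k$, $c$, $r_0$, $C$, and the norm of $T$.

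Let $T=T_M$ be the solution operator of \eqref{stokes} from Lemma \ref{L1}.
We check \eqref{hor} with $c=20$ and $r_0=R_1/20$, allowing $C$ the dependence stated in the theorem.
Let $20r\le R\le\operatorname{diam}\Omega$, and let $G\in L^2$ be supported in $\Omega_{2R}(x_0)\setminus B_R(x_0)$.
Then $T^*G$ solves the adjoint Stokes system, with data vanishing in $\Omega_R(x_0)$.
So the proof of \eqref{final} applies to $T^*G$ with $L=0$, with $\omega_F$ omitted from \eqref{omega}, and with the radius $\min\{R,R_1\}$, which is comparable to $R$.
Since $b$ has mean zero,
$$
|\langle Tb,G\rangle|=|\langle b,T^*G-T^*G(x_0)\rangle|\le C\|b\|_{L^1}R^{-d/2}\|G\|\big(r/R+\sigma(r)\big).
$$
By duality and H\"older's inequality,
\begin{equation}\label{ann}
\int_{\Omega_{2R}(x_0)\setminus B_R(x_0)}|Tb|\,dx\le C\|b\|_{L^1}\big(r/R+\sigma(r)\big).
\end{equation}
The assumption \eqref{log} gives
$$
\sigma(r)\le C\int_0^{\sqrt r}\frac{dt}{t(\ln t)^2}+Cr\int_{\sqrt r}^1\frac{dt}{t^2}\le\frac C{|\ln r|}.
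$$
At most $C|\ln r|$ of the radii $R=20\cdot2^jr$, $j\ge0$, satisfy $R\le\operatorname{diam}\Omega$.
Summing \eqref{ann} over them proves \eqref{hor}, and hence the theorem for $q\ge2$.

Let $1<q<2$.
By the Marcinkiewicz interpolation theorem, $T$ extends boundedly to $L^q$, and by density the extension obeys the same weak type bound.
It suffices to show that $U=(Du,p)$ equals $TF$, where $F=(f,g)$.
For $G\in C_0^\infty(\Omega)$, Theorem \ref{M1} shows that $T^*G=(Dv,\pi)$ is bounded, so $v\in W^{1,q/(q-1)}_0(\Omega)^d$.
We may thus test the equations for $U$ and $T^*G$ against each other, which gives
$$
\langle U,G\rangle=\langle MU,T^*G\rangle=\langle F,T^*G\rangle=\langle TF,G\rangle.
$$
Hence $U=TF$.
\qed

\section{Appendix}\label{Sec3}

\begin{proof}[Proof of Lemma \ref{L2}]
By scaling we take $\rho=1$.
The constants $C$ below may depend on the radii, the order of differentiation, and bounds for derivatives of $M$, but not on $x$.

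We begin with two normalizations.
If $x_1<3/2$, let $E=B_2^+(x)$; then $u$ vanishes on a flat disc of radius $1$ in $\partial E$.
Otherwise, let $E=B_{3/2}(x)$ and subtract $(u)_E$ from $u$.
In both cases Poincar\'e's inequality gives $\|u\|_{L^2(E)}\lesssim\|U\|_{L^2(E)}$.
Next, writing $F=(f,g)$, we know that $Q:Du-g$ is a constant, of size at most $C(\|U\|+\|F\|)$.
After adding it to $g$, we have
\begin{equation}\label{weak}
\langle MU-F,(D\varphi,\psi)\rangle=0\quad\text{for all }\,\varphi\in W^{1,2}_0(E)^d,\ \psi\in L^2(E).
\end{equation}

\emph{Step 1.}
We estimate tangential derivatives.
Let $\eta$ be a smooth cutoff function with compact support in the ball defining $E$, and let $W=(D(\eta u),\eta p)$, extended by zero to $\bR^d_+$.
Testing \eqref{weak} with $(D(\eta\varphi),\eta\psi)$, we find for $\Phi=(D\varphi,\psi)$ with $\varphi\in W^{1,2}_0(\bR^d_+)^d$ and $\psi\in L^2(\bR^d_+)$ that
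$$
\langle MW,\Phi\rangle=\langle G,\Phi\rangle+\langle h,\varphi\rangle,
$$
where $G=\eta F+M(u\otimes\nabla\eta,0)$ and $h=(f-ADu-pQ)\nabla\eta$.
Let $\Delta_t$ be the difference quotient in a direction $e_i$, $i\ge2$, with $t$ small.
For $\Phi\in\cH(E)$, we use $-\Delta_{-t}\Phi$ in this identity and get
$$
|\langle M\Delta_tW,\Phi\rangle|\le C\big(\|W\|+\|D_iG\|+\|h\|\big)\|\Phi\|.
$$
Since $\Delta_t(\eta p)$ has mean zero, $\Delta_tW\in\cH(E)$.
Applying \eqref{infsup} and letting $t\to0$, we obtain $D_i(\eta u)\in W^{1,2}_0(E)^d$ and
$$
\|D_iW\|\le C\big(\|u\|+\|U\|+\|F\|+\|D_iF\|\big).
$$
Thus, on any smaller concentric set $B_s^+(x)$, the function $D_iU$ belongs to $L^2$ and satisfies \eqref{weak} with the datum $D_iF-(D_iM)U$, and $D_iu$ vanishes on the flat boundary.
The argument needs only that $F,D_iF\in L^2$, so it can be repeated.
By induction, the tangential derivatives of $U$ of order at most $k$ are bounded in $L^2(B_1^+(x))$ by $C(\|U\|_{L^2(E)}+\|F\|_{W^{k,2}(E)})$.

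\emph{Step 2.}
We recover the normal derivatives from the equations
$$
D_\alpha(A^{\alpha\beta}D_\beta u+p\,Qe_\alpha)=D_\alpha f_\alpha,\quad D_1(Q:Du)=D_1g.
$$
With $\nu=Qe_1\neq0$, they express the distributions
$$
A^{11}D_1^2u+\nu D_1p\quad\text{and}\quad\nu\cdot D_1^2u
$$
as linear combinations, with smooth coefficients, of $U$, $D_2U,\ldots,D_dU$, and $DF$.
The map $(v,s)\mapsto(A^{11}v+s\nu,\nu\cdot v)$ of $\bR^d\times\bR$ is invertible: on its kernel $A^{11}v\cdot v=0$, so $v=0$ and then $s=0$.
The inverse is uniformly bounded because the admissible set is compact.
Since also $D_1D_iu=D_iD_1u$, every component of $D_1U$ is such a linear combination.
Induction on the number of normal derivatives now gives
$$
\|U\|_{W^{k,2}(B_1^+(x))}\le C\big(\|U\|_{L^2(E)}+\|F\|_{W^{k,2}(E)}\big)\quad\text{for every }\, k.
$$
The Sobolev embedding yields smoothness, and with $k=d+1$ it yields the stated estimate.
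\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
F. Brezzi.
On the existence, uniqueness and approximation of saddle-point problems arising from Lagrangian multipliers.
\emph{RAIRO S\'er. Rouge}, 8:129--151, 1974.

\bibitem{CD2}
J. Choi and H. Dong.
Gradient estimates for Stokes systems in domains.
arXiv:1805.02506.

\bibitem{CD1}
J. Choi and H. Dong.
Gradient estimates for Stokes systems with Dini mean oscillation coefficients.
arXiv:1803.05560.

\bibitem{CDX}
J. Choi, H. Dong, and L. Xu.
Gradient estimates for Stokes and Navier-Stokes systems with piecewise DMO coefficients.
arXiv:2105.05429.

\bibitem{DEK}
H. Dong, L. Escauriaza, and S. Kim.
On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: Part II.
\emph{Math. Ann.}, 370:447--489, 2018.

\bibitem{DK}
H. Dong and S. Kim.
On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators.
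\emph{Comm. Partial Differential Equations}, 42:417--435, 2017.

\bibitem{DKw}
H. Dong and H. Kwon.
Spatial $C^1$, $C^2$, and Schauder estimates for nonstationary Stokes equations with Dini mean oscillation coefficients.
arXiv:2412.20125.

\bibitem{G}
G. P. Galdi.
\emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}.
Springer, second edition, 2011.

\bibitem{GM}
M. Giaquinta and G. Modica.
Nonlinear systems of the type of the stationary Navier-Stokes system.
\emph{J. Reine Angew. Math.}, 330:173--214, 1982.

\bibitem{Li}
Y. Y. Li.
On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients.
\emph{Chin. Ann. Math. Ser. B}, 38:489--496, 2017.

\bibitem{SSWW}
O. Saari, Y. Sun, H.-Y. Wang, and Y. Wei.
A duality approach to gradient H\"older estimates for linear divergence form elliptic equations.
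arXiv:2512.06979.

\bibitem{T}
N. S. Trudinger.
A new approach to the Schauder estimates for linear elliptic equations.
\emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}, 14:52--59, 1986.

\end{thebibliography}

\end{document}
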